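\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cut}[1]{\mathcal{C}(#1)}
\newcommand{\dn}[1]{#1^{\downarrow}}
\newcommand{\procbox}[1]{\begin{center}\fbox{\begin{minipage}{0.9\linewidth}#1\end{minipage}}\end{center}}

\title{Minimum Cuts in Near-Linear Time by Growing Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Karger's theorem that a
  minimum cut of a weighted undirected graph can be found with high
  probability in $O(m\log^3 n)$ time.  To find a spanning tree that
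  crosses the minimum cut at most twice, we draw random edges and put
  each into the first of $O(\log n)$ forests where it closes no cycle.
  One potential function analyzes this process.  It replaces the
  estimation of the cut value, the sampling theorem, the counting of
  small cuts, Nash-Williams' theorem and the tree packing algorithm.
  Each tree is then searched by one recursion on arrays, with no
  dynamic trees or path decompositions.  A second look at the
  recursion shows that the same algorithm takes only $O(m\log^2 n)$
  time.
\end{abstract}

\section{Introduction}

Karger's minimum cut algorithm~\cite{Karger00} has two stages.  The
first finds a few spanning trees, one of which is likely to have at
most two edges in the minimum cut.  The second searches each tree for
the best cut of this kind.  The plan is easy to explain, but the usual
proof of the first stage rests on several substantial theorems, and
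that of the second on sophisticated tree data structures.  In this
paper we keep the plan and carry out both stages from first
principles.

\subsection{The Problem}

Let $G$ be an undirected graph with $n\ge2$ vertices, $m$ edges and
nonnegative edge weights $w(e)$.  A nonempty proper subset $S$ of the
vertices is one side of a \emph{cut}.  The edges with exactly one
endpoint in $S$ \emph{cross} the cut, and their total weight $\cut{S}$
is its \emph{value}.  We seek a cut of the least value, which we call
$c$.

We discard loops and edges of weight zero, and merge parallel edges.
If what remains is disconnected, any component is an answer.  So we
assume that $c>0$ and $n-1\le m\le n^2$.  Arithmetic on weights and the
choice of a uniform random number from an interval take unit time
(fair coins also suffice, as we note in Section~\ref{sec:impl}).  No
bound on the weights is assumed.  \emph{High probability} means
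probability at least $1-n^{-d}$, for any constant $d\ge1$ fixed in
advance.

\subsection{Past Work}

Karger's first stage samples $G$ at a rate depending on $c$ to get a
\emph{skeleton} of logarithmic connectivity.  A bound on the number of
small cuts, together with the Chernoff bound, shows that the skeleton
approximates the cuts of $G$~\cite{Karger99}.  The skeleton has a large
packing of spanning trees by Nash-Williams' theorem~\cite{NW61}, and
one is computed by the algorithm of Gabow~\cite{Gabow95} or of
Plotkin, Shmoys and Tardos~\cite{PST95}.  The second stage peels paths
off the tree and processes them with dynamic trees, in two cases
according to the relative position of the two cut edges.

The simplest complete treatment we know is that of Bhardwaj, Molina
Lovett and Sandlund~\cite{BLS20}.  They merge the two cases into one
sweep, using a heavy-light decomposition and top trees; without top
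trees their bound becomes $O(m\log^4 n)$.  Their first stage rounds the
weights, searches for the sampling rate, builds skeletons and packs
trees in them.  They observe that this has become the more complicated
half of the algorithm.

Gawrychowski, Mozes and Weimann~\cite{GMW20} reached $O(m\log^2 n)$
time, using link-cut trees, heavy paths and a biased divide and
conquer in the second stage.  Mukhopadhyay and Nanongkai~\cite{MN20}
found another second stage, simplified in~\cite{GMW21}, based on path
decompositions, monotone matrices and range searching.  All of these
papers retain the skeleton and the packing.  Two very recent
preprints~\cite{GH26,Near26} announce still faster algorithms, down to
deterministic linear time, by considerably more elaborate
constructions.  The randomized version of~\cite{GH26} also grows
forests, and describes its construction as building on sparse
certificates, cut sparsification and cactus representations.  We have
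seen only parts of these two preprints and use nothing from them.

\subsection{Our Results}

We prove the main theorem of~\cite{Karger00}.

\begin{theorem}\label{thm:main}
  There is a randomized algorithm that finds a minimum cut with
  constant probability in $O(m\log^2 n+n\log^3 n)$ time, and one that
  does so with high probability in $O(m\log^3 n)$ time.
\end{theorem}

The proof occupies Sections~\ref{sec:trees}--\ref{sec:fast} and invokes
no earlier result about cuts or trees.  Its only probabilistic tool is
Markov's inequality.  Its algorithmic tools are depth-first search,
binary search, radix sort and partial sums.
Section~\ref{sec:refine}, which is not needed for the theorem, shows
that the algorithm also meets the $O(m\log^2 n)$ bound
of~\cite{GMW20}.

\subsection{Our Methods}

The two stages communicate through Karger's notion of a respected tree.

\begin{definition}
  A cut \emph{$2$-respects} a spanning tree if no more than two edges
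  of the tree cross it.
\end{definition}

In Section~\ref{sec:trees} we grow $k$ forests at once from random
edges.  For $k=1$ the process is Karger's contraction
algorithm~\cite{Karger93}, and we use the same single fact about $c$:
edges of total weight at least $c$ leave every component.  The rule of
placing an edge in the first forest that accepts it is not new.  It
produces sparse certificates in the sense of Nagamochi and
Ibaraki~\cite{NI92}, and Janson and Sorkin~\cite{JS} study this very
random process on the complete graph.  Closest in spirit is Karger's
work on sampling and greedy packing of matroid bases~\cite{Karger98}.
What we add is a direct proof that on any weighted graph these forests
are already the trees we want.  The potential in that proof uses
geometric weights, as the analyses of packing algorithms
do~\cite{PST95}.

In Section~\ref{sec:respect} one identity turns the search of a tree
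into a single problem about two laminar families, which we solve in
Section~\ref{sec:fast}.  That problem is the ``bipartite problem''
of~\cite{GMW20} in the language of sets, and our way of shrinking its
instances corresponds to their topologically induced subtrees.  We take
the uniform treatment of all pairs of tree edges from~\cite{BLS20}, the
use of least common ancestors from~\cite{Karger00}, and the view of
edges as points and subtrees as intervals from~\cite{MN20}.  The
pattern of alternately simplifying and splitting is familiar from, for
example, Chan's algorithm for Klee's measure problem~\cite{Chan13}.
What we add is the reduction to one instance, and a splitting rule that
needs no decomposition of the tree.

\section{Finding Good Trees}\label{sec:trees}

The goal of this section is the following.

\begin{theorem}\label{thm:trees}
  In $O(m\log n+n\log^2 n)$ time we can generate a list of $O(\log n)$
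  spanning trees so that any fixed minimum cut, with high probability,
  $2$-respects at least a quarter of them.
\end{theorem}

\subsection{Growing Forests}

An edge \emph{fits} a forest if its endpoints lie in different
components of that forest.  Given several forests, an edge of $G$ is
\emph{useful} if it fits at least one of them.

\procbox{\textsc{Grow}$(k)$\smallskip

  Start with $k$ edgeless forests $F_1,\dots,F_k$ on the vertices of
  $G$.  While there is a useful edge:
  \begin{enumerate}
  \item Choose a useful edge $e$ with probability proportional to $w(e)$.
  \item Add $e$ to the lowest-numbered forest that it fits.
  \end{enumerate}}

An edge may be chosen in several rounds, and so appear in several
forests.  Since $G$ is connected, the process stops after exactly
$N=k(n-1)$ rounds, when every forest is a spanning tree.  It does not
need to know $c$.

\subsection{Counting Cut Edges}

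Fix a minimum cut, and let $X$ be the number of rounds in which the
chosen edge crosses it.  We show that a round with a large chance of
increasing $X$ also makes large expected progress towards finishing.

\begin{lemma}\label{lem:potential}
  $\E[1.1^X]\le 5n\cdot1.25^k$.
\end{lemma}

\begin{proof}
  Let $\theta=4/5$.  At any moment let $r_j=n-1-|F_j|$ be the number of
  edges that $F_j$ still lacks, and put
  \[
    \Phi=\sum_{j=1}^k\theta^j r_j .
  \]
  Condition on everything that happens before some round, and let $W$
  be the total weight of the edges then useful.  Let $e$ be the edge
  chosen in the round and $D$ the resulting decrease in $\Phi$.  Let
  $I$ be $1$ if $e$ crosses our cut and $0$ otherwise.  Then
  \begin{equation}\label{eq:risk}
    \E[I]\le \frac cW .
  \end{equation}

  If $r_j>0$, each of the $r_j+1$ components of $F_j$ is one side of a
  cut, so the edges leaving it weigh at least $c$.  An edge leaves at
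  most two components.  Hence the edges that fit $F_j$ weigh at least
  $r_jc/2$, which is also true if $r_j=0$.  All these edges are useful,
  so $e$ fits $F_j$ with probability at least $r_jc/(2W)$.

  If $e$ goes into $F_i$, it fits no earlier forest, and therefore
  \[
    D=\theta^i=\frac15\sum_{j=i}^{\infty}\theta^j
    \ \ge\ \frac15\sum_{j:\ e\text{ fits }F_j}\theta^j .
  \]
  Taking expectations,
  \begin{equation}\label{eq:progress}
    \E[D]\ \ge\ \frac15\sum_{j=1}^k\theta^j\,\frac{r_jc}{2W}
    \ =\ \frac{\Phi}{10}\cdot\frac cW .
  \end{equation}
  Now $1.1^I=1+I/10$ and $DI\ge0$, so \eqref{eq:risk} and
  \eqref{eq:progress} give
  \[
    \E\bigl[(\Phi-D)\,1.1^I\bigr]
    \ \le\ \Phi-\E[D]+\frac{\Phi}{10}\,\E[I]\ \le\ \Phi .
  \]

  Write $\Phi_t$ for the potential after $t$ rounds, and $X_t$ for the
  number of those rounds that chose a crossing edge.  We have shown
  that $\E[\Phi_t\,1.1^{X_t}]$ does not increase with $t$.  It starts
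  at $\Phi_0<4n$.  After $N-1$ rounds one edge is still missing, so
  $\Phi_{N-1}\ge\theta^k$, while $X\le X_{N-1}+1$.  Thus
  $\E[1.1^X]\le1.1\cdot4n\,\theta^{-k}\le5n\cdot1.25^k$.
\end{proof}

Take $k=\lceil100\ln(5n^{d+1})\rceil$.  Since $1.1^{2.5}>1.269$,
Markov's inequality gives
\[
  \Pr[X\ge2.5k]\ \le\ 5n\left(\frac{1.25}{1.269}\right)^{k}
  \le\ 5n\cdot0.99^k\ \le\ n^{-d}.
\]
Suppose the cut $2$-respects $g$ of the $k$ trees.  Each of these has
at least one crossing edge and each of the others has at least three,
so $X\ge g+3(k-g)$.  Hence $X<2.5k$ implies $g>k/4$.  This proves the
probability claim of Theorem~\ref{thm:trees}.

\subsection{Implementation}\label{sec:impl}

In each forest, label every vertex with its component.  When two
components merge, relabel the smaller.  A vertex is relabeled only when
its component at least doubles, so this costs $O(kn\log n)$ in all.
The labels let us test an edge against all the forests in $O(k)$ time.

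Place the edges at the leaves of a balanced binary tree, and store at
each node the total weight below it.  Drawing an edge in proportion to
its weight is a walk down this tree, and deleting an edge (setting its
weight to zero) is a walk up.  Each takes $O(\log n)$ time.  To perform
a round, draw edges until a useful one appears, deleting every useless
edge drawn.  A useless edge never becomes useful again.  So all useful
edges are present at every draw, and the one we obtain has the required
distribution.

Every draw completes a round or deletes an edge, so there are at most
$N+m$ draws.  The total time is
$O((m+kn)(k+\log n))=O(m\log n+n\log^2 n)$, and
Theorem~\ref{thm:trees} is proved.

\begin{remark}
  If each draw uses a uniform multiple of $2^{-b}$ in $[0,1)$ in place
  of a uniform real, the probability of each edge changes by at most
  $2^{-b}$.  The failure probability then changes by at most
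  $(N+m)m2^{-b}$.  So $O(\log n)$ fair coins per draw are enough.
\end{remark}

\section{Minimum Cuts that $2$-Respect a Tree}\label{sec:respect}

We next restate the search of one tree as a problem about sets.  A
family of sets is \emph{laminar} if any two members are disjoint or
nested, and is a \emph{chain} if any two are nested.

\begin{definition}
  An instance of the \emph{pair problem} consists of a set $Q$ of
  points with weights $\omega$, and two nonempty laminar families
  $\cA$ and $\cB$ of subsets of $Q$ with costs $a$ and $b$.  The task
  is to find $A\in\cA$ and $B\in\cB$ minimizing the \emph{value}
  \[
    a(A)+b(B)+\omega(A\cap B),
  \]
  where $\omega(S)$ is the total weight of the points of $S$.
\end{definition}

Weights and costs may be negative.  A family may contain empty sets
and equal sets, which are told apart by their names.  The points are
supplied in two orders, so that each member of $\cA$ is an interval of
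the first order and each member of $\cB$ is an interval of the second.
A set is stored as the two ends of its interval, or marked as empty.
The \emph{size} of an instance is its total number of points and sets.

\begin{lemma}\label{lem:reduce}
  Finding the smallest cut that $2$-respects a given spanning tree
  reduces, in $O(m\log n)$ time, to one instance of the pair problem of
  size $O(m)$.
\end{lemma}

\begin{proof}
  Root the tree and let $\dn u$ be the set of descendants of $u$,
  including $u$.  Below, $u$ and $v$ range over non-root vertices.  In
  any cut, the side away from the root consists of the vertices whose
  path to the root has an odd number of crossing edges.  So the cuts
  that $2$-respect the tree are those with a side $\dn u$, or with a
  side $\dn u\mathbin\triangle\dn v$ (symmetric difference) for
  $u\ne v$.

  For an edge $e$ of $G$, let $\chi_e(u)$ be $1$ if exactly one
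  endpoint of $e$ is in $\dn u$, and $0$ otherwise.  Then
  $\cut{\dn u}=\sum_e w(e)\chi_e(u)$.  The edge $e$ has exactly one
  endpoint in $\dn u\mathbin\triangle\dn v$ if and only if
  $\chi_e(u)\ne\chi_e(v)$, so
  \begin{equation}\label{eq:xor}
    \cut{\dn u\mathbin\triangle\dn v}
    =\cut{\dn u}+\cut{\dn v}-2\sum_e w(e)\chi_e(u)\chi_e(v).
  \end{equation}
  For $u=v$ the right side is $0$; we adjust it to give the one-edge
  cut instead.  If $e$ is the tree edge from a vertex $t$ to its
  parent, then $\chi_e(u)\chi_e(v)$ is $1$ when $u=v=t$ and $0$
  otherwise.  Put $\lambda_e=\cut{\dn t}-2w(e)$ for such an edge, and
  $\lambda_e=-2w(e)$ for a non-tree edge.  By \eqref{eq:xor},
  \[
    f(u,v):=\cut{\dn u}+\cut{\dn v}+\sum_e\lambda_e\chi_e(u)\chi_e(v)
    =\begin{cases}
      \cut{\dn u\mathbin\triangle\dn v}&\text{if }u\ne v,\\
      \cut{\dn u}&\text{if }u=v.
    \end{cases}
  \]
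  Our task is therefore to minimize $f$ over all pairs.

  Let $e_1,e_2$ be the endpoints of $e$ and $e_3$ their least common
  ancestor.  Both endpoints lie in $\dn u$ exactly when $e_3$ does.
  Writing $[\,\cdot\,]$ for an indicator, we get
  \begin{equation}\label{eq:three}
    \chi_e(u)=\sum_{i=1}^3\sigma_i\,[e_i\in\dn u],
    \qquad(\sigma_1,\sigma_2,\sigma_3)=(1,1,-2).
  \end{equation}
  Create nine points $(e,i,j)$ for each edge $e$, where $1\le i,j\le3$,
  and give $(e,i,j)$ the weight $\lambda_e\sigma_i\sigma_j$.  Define
  \[
    A_u=\{(e,i,j):e_i\in\dn u\},\qquad B_v=\{(e,i,j):e_j\in\dn v\},
  \]
  with costs $\cut{\dn u}$ and $\cut{\dn v}$.  Both families are
  laminar because the sets $\dn u$ are.  By \eqref{eq:three}, the value
  of the pair $(A_u,B_v)$ is $f(u,v)$.

  To build the instance, number the vertices in preorder by a
  depth-first search.  When the search reaches the later endpoint of
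  $e$, the vertex $e_3$ is the deepest one on the stack whose number is
  at most that of the earlier endpoint, and binary search finds it.  By
  \eqref{eq:three}, we get all the values $\cut{\dn u}$ by depositing
  $\sigma_iw(e)$ at each $e_i$ and summing up the tree.  Finally,
  sorting the points by the number of $e_i$ makes every $A_u$ an
  interval, and sorting by the number of $e_j$ does the same for every
  $B_v$.
\end{proof}

\section{Near-Linear Time}\label{sec:fast}

One ingredient remains.

\begin{lemma}\label{lem:pair}
  An instance of the pair problem of size $s$ can be solved in
  $O(s\log^2 s)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Generate the trees of Theorem~\ref{thm:trees}.  By
  Lemmas~\ref{lem:reduce} and~\ref{lem:pair}, the smallest cut that
  $2$-respects any one of them can be found in $O(m\log^2 n)$ time.
  Searching one tree, chosen uniformly from the list, finds a minimum
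  cut with probability at least $(1-n^{-d})/4\ge1/8$ in total time
  $O(m\log^2 n)$.  Searching them all and keeping the best cut succeeds
  with high probability in total time $O(m\log^3 n)$.
\end{proof}

We prove the lemma by splitting $\cA$ into groups, each of which
depends on at most half of the points.

\subsection{Trimming}

Let $\cG$ be a nonempty subfamily of $\cA$.  A point is \emph{live} for
$\cG$ if it lies in some but not all members of $\cG$.  The following
procedure makes a new instance that has only the live points.

\procbox{\textsc{Trim}$(\cG)$
  \begin{enumerate}
  \item Replace $\cA$ by $\cG$, and let $K$ be the intersection of its
    members.
  \item Add $\omega(K\cap B)$ to the cost of each $B\in\cB$.
  \item Delete the points that are not live, from $Q$ and from every set.
  \item Within each family, keep only a cheapest member of each class
    of equal sets.
  \end{enumerate}}

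\begin{lemma}\label{lem:trim}
  \textsc{Trim}$(\cG)$ takes time linear in the size of the instance.
  An optimal pair of the new instance names an optimal pair in
  $\cG\times\cB$, of the same value.  If $q$ points remain, each family
  has at most $2q+1$ members.
\end{lemma}

\begin{proof}
  Each $A\in\cG$ is the disjoint union of $K$ and its live points.  So
  Step~3 removes from $\omega(A\cap B)$ exactly what Step~2 adds to
  $b(B)$, and every pair keeps its value.  Step~4 discards a set only
  in favor of one that is at least as good with every partner.

  Take the distinct nonempty members of a laminar family on $q$ points
  and add any missing singletons.  Under inclusion they form a forest
  with $q$ leaves in which every other node has at least two children.
  So there are at most $2q$ of them, and the empty set makes one more.

  For the time bound, a sweep along the first order counts the
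  intervals of $\cG$ containing each point.  This identifies $K$ and
  the live points.  Prefix sums along the second order give every
  $\omega(K\cap B)$.  Prefix counts of live points give the new ends of
  every interval, and a radix sort on these ends brings equal sets
  together.
\end{proof}

\subsection{Splitting}

Consider a trimmed instance with $q\ge1$ points.  Call a member of
$\cA$ \emph{large} if it has more than $q/2$ points, and \emph{small}
otherwise.  Let $p$ be the point at position $\lceil q/2\rceil$ in the
first order.  Let $M$ be the largest small set containing $p$, or
$M=\emptyset$ if there is none.  By laminarity, every small set
containing $p$ is a subset of $M$.  Any small set that is not a subset
of $M$ is thus a nonempty interval avoiding $p$.  So $\cA$ splits into
four \emph{groups}:
\begin{enumerate}
\item the large sets;
\item the small sets contained in $M$;
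\item the other small sets that lie to the left of $p$;
\item the other small sets that lie to the right of $p$.
\end{enumerate}
Our algorithm applies the following procedure to \textsc{Trim}$(\cA)$.

\procbox{\textsc{Solve}(a trimmed instance)
  \begin{enumerate}
  \item If there are no points, return the only pair and its value.
  \item Otherwise call \textsc{Solve}(\textsc{Trim}$(\cG)$) for each
    nonempty group $\cG$, and return the best answer.
  \end{enumerate}}

The recursive calls are the \emph{children} of this call.  The one for
the first group is the \emph{large child}, and the others are
\emph{small children}.

\begin{lemma}\label{lem:split}
  In a call with $q\ge1$ points:
  \begin{enumerate}
  \item[(a)] Every child has at most $q/2$ points.
  \item[(b)] Each point is passed to at most one small child.
  \item[(c)] The large sets form a chain.
  \item[(d)] If $\cA$ is a chain, each point is passed to at most one
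    child, and the first family of every child is again a chain.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Any two large sets meet, so they are nested.  This is (c).  The
  smallest of them has more than $q/2$ points, none of which is live
  for the first group.  The live points of the other three groups lie
  in $M$, to the left of $p$, and to the right of $p$, respectively.
  This gives (a).

  If a set of the third or fourth group met $M$, it would contain $M$
  and hence $p$, which it does not.  So the three small groups have
  disjoint unions, which gives (b).

  In a chain, every small set is contained in every large set.  A point
  passed to a small child is therefore not live for the large group.
  Deleting sets or points from a chain leaves a chain, and (d) follows.
\end{proof}

By (a) the recursion terminates, and by Lemma~\ref{lem:trim} its answer
is correct.

\subsection{Following a Point}\label{sec:follow}

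By Lemma~\ref{lem:trim}, the initial trimming takes $O(s)$ time, and a
call with $q\ge1$ points does $O(q)$ work outside its children.  A call
with no points takes constant time, which we charge to its parent.  It
is therefore enough to count the calls that hold a given point $x$.

Let $h=1+\lfloor\log_2 s\rfloor$.  By (a), only the top $h$ levels of
the recursion hold any points.  Consider the calls holding $x$ that are
reached from the first call through small children alone.  By (b) they
form a path, which we call the \emph{trunk}.  Any other call holding
$x$ is the large child of a trunk call, or a descendant of that child.
By (c) and (d), those arising from one trunk call also form a path,
which we call its \emph{branch}.

The trunk has at most $h$ calls, and each has a branch of at most $h-1$
calls.  So $x$ is held by at most $h^2$ calls, and the total time is
$O(sh^2)$.  This proves Lemma~\ref{lem:pair} and completes the proof of
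Theorem~\ref{thm:main}.

\section{A Small Refinement}\label{sec:refine}

The branches cannot all be long.  Noticing this saves a logarithmic
factor with no change to the algorithm.

\begin{theorem}
  The algorithm above searches one tree in $O(m\log n)$ time.  It
  therefore finds a minimum cut with constant probability in
  $O(m\log n+n\log^2 n)$ time, and with high probability in
  $O(m\log^2 n)$ time.
\end{theorem}

\begin{proof}
  We show that a point $x$ is held by at most $4h$ calls.  The trunk,
  together with the branch of its last call, accounts for at most $2h$.
  List the other trunk calls that have nonempty branches as
  $P_1,\dots,P_t$, from the top down.  Let $P_j$ have $q_j$ points and
  a branch of $\ell_j$ calls.  Since $P_j$ passes $x$ to a small child,
  it has a small set containing $x$.  Let $S_j$ be the largest one.

  Every large set of $P_j$ either contains $S_j$ or is disjoint from
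  it.  So at every step along the branch, all points of $S_j$ are live
  whenever $x$ is.  The last call of the branch thus holds all of
  $S_j$, and Lemma~\ref{lem:split}(a) gives
  \[
    |S_j|\le q_j/2^{\ell_j}.
  \]
  In the trunk below $P_j$, every member of the first family that
  contains $x$ is a subset of $S_j$.  For $j<t$, one such member is
  large in $P_{j+1}$, because that call passes $x$ to its large child.
  Hence
  \[
    |S_j|>q_{j+1}/2,
  \]
  and this also holds for $j=t$ if we set $q_{t+1}=1$.  The two bounds
  give $\ell_j\le1+\log_2(q_j/q_{j+1})$.  The sum telescopes, so
  $\sum_j\ell_j\le t+\log_2 s\le2h$.

  The pair problem is therefore solved in $O(s\log s)$ time.  The
  stated bounds follow as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

The trees needed for a near-linear minimum cut algorithm can be had by
running the contraction algorithm on $O(\log n)$ forests at once, and
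each can be searched by a recursion on two families of intervals.  Like
Karger's, the resulting algorithm is Monte Carlo, and it uses
randomness only to choose the trees.  Two questions seem natural.
\begin{itemize}
\item Is there an equally simple deterministic rule for choosing the
  edges in \textsc{Grow}?  The potential $\Phi$ is easy to compute, but
  the count $X$ refers to a cut that we do not know.
\item The trees are grown together but searched separately.  Can their
  searches share work in a way that saves another logarithmic factor
  and keeps the proof short?
\end{itemize}

\end{document}
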